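\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}\newcommand{\cN}{\mathcal N}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cK}{\mathcal K}\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\pp}{\mathsf p}\newcommand{\ee}{\mathsf e}\newcommand{\nn}{\mathsf n}
\newcommand{\VV}{\mathsf V}\newcommand{\XX}{\mathsf X}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\dist}{dist}

\begin{document}
\begin{center}
{\large\bf The attractor of the semi-dissipative Boussinesq equations\\
is chaotic at every Grashof number}
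\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the motion on the weak $\sigma$-attractor $\cA=\bigcup_r\cA_r$ of the
unforced 2D Boussinesq equations with viscosity and no heat diffusion. We prove
that $\cA_r$ has positive topological entropy for every $r>0$. More precisely, it
contains a strongly compact invariant set of entropy at least
$c_0\nu\lambda_1\min\{G,G^{2/3}\}$, where $G$ is the Grashof number. The proof
finds an approximate horseshoe near an inclined layered flow, and turns an
exponentially large set of its itineraries into exact solutions by a KAM
iteration and the pigeonhole principle.
\end{abstract}

\section{Introduction}

On the torus $\Omega=\R^2/L\mathbb Z^2$ we consider the system
\begin{equation}\label{B}
\begin{cases}
\partial_tu+(u\cdot\nabla)u+\nabla p-\nu\Delta u=\theta e_2,\\
\partial_t\theta+u\cdot\nabla\theta=0,\qquad \nabla\cdot u=0,
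\end{cases}
\end{equation}
with $\nu>0$ and mean-free $u,\theta$. Let $\mathcal H$ be the space of mean-free,
divergence-free $L^2$ vector fields, and let $\lambda_1=(2\pi/L)^2$. The system
generates a weakly continuous semigroup $S(t)$ on $\mathcal H\times L^2$, and
\begin{equation}\label{energy}
\|\theta(t)\|_2=\|\theta_0\|_2,\qquad
\|u(t)\|_2^2\le e^{-\nu\lambda_1t}\|u_0\|_2^2+(\nu\lambda_1)^{-2}\|\theta_0\|_2^2;
\end{equation}
see \cite{DP,BFL}. Biswas, Foias and Larios \cite{BFL} defined the weak
$\sigma$-attractor $\cA$ as the union of all bounded complete trajectories. It has
two decompositions.

\begin{Lemma}[\cite{BFL,HS}]
Let $\cA_r$ be the weak $\omega$-limit set of
$\{\|\theta\|_2\le r,\ \|u\|_2\le2r/(\nu\lambda_1)\}$, and let $H_r\subset\cA_r$ be the
strong $\omega$-limit set of $\{\|\theta\|_2=r,\ \|u\|_2\le2r/(\nu\lambda_1)\}$. Then
$\cA_r$ is weakly compact and invariant, and
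$\cA=\bigcup_{r\ge0}\cA_r=\bigcup_{r\ge0}H_r$.
\end{Lemma}

Li and Sun recently showed that these sets are very large.

\begin{Lemma}[\cite{LS}]\label{LiSun}
Every $\theta\in L^2$ is the temperature of a point of $\cA$. For $r>0$ the velocity
projections of $\cA_r$ and $H_r$ have infinite Hausdorff dimension.
\end{Lemma}

The dimension in Lemma \ref{LiSun} comes from a family of steady states, so it
gives no information on the motion inside $\cA$. That motion was a main reason for
introducing $\cA$: in \cite{BFL} the system is proposed as
\begin{quote}
\textit{``a platform which hosts an enormous variety of 2D turbulent dynamics.''}
\end{quote}
To our knowledge it has remained open whether $\cA$ carries any chaotic motion. In
a bounded container the velocity tends to zero \cite{DWZZ,KMZ}. On the torus, a
chaotic flow is expected to mix the temperature, and so to destroy the only force
that drives it.

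The closest results concern other equations. Vakulenko \cite{Vak} obtained chaos
for the Boussinesq system with heat diffusion, by designing a heat source and a
perturbation of gravity. A chaotic invariant set for the forced 2D Navier--Stokes
equations is obtained in \cite{NS}. Both problems are forced and parabolic. For
some Hamiltonian PDEs, which like \eqref{B} have infinitely many neutral
directions, \cite{GGMP,BGGH} construct solutions that follow a horseshoe for a long
but finite time.

For a compact invariant set $\cK$, let $N(T,\epsilon)$ be the largest number of orbits
in $\cK$ any two of which are $\epsilon$ apart at some time in $[0,T]$. The topological
entropy is
$h_{\rm top}(\cK)=\lim_{\epsilon\to0}\limsup_{T\to\infty}T^{-1}\log N(T,\epsilon)$.
On $\cA_r$ we use any metric for the weak topology. Our main result is the following.

\begin{Theorem}\label{main}
There is an absolute constant $c_0>0$ with the following property. Let
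$\nu,L,r>0$, and let $G=r/(\nu^2\lambda_1)$ be the Grashof number. Then $H_r$ contains
a set $\cK$, compact in the norm of $\mathcal H\times L^2$, such that $S(t)\cK=\cK$ for
all $t\ge0$ and
\[
h_{\rm top}(\cA_r)\ \ge\ h_{\rm top}(\cK)\ \ge\ c_0\,\nu\lambda_1\min\{G,G^{2/3}\}>0 .
\]
\end{Theorem}

The theorem and its proof give some further information.
\begin{itemize}
\item[-] Chaos has no threshold in $G$. In contrast, the attractor of the steadily
forced 2D Navier--Stokes equations is a point when $G$ is small.
\item[-] The entropy is produced by exponentially many solutions that are periodic
up to a translation. Their temperatures are piecewise constant with analytic
interfaces, and the modulus of one Fourier coefficient of the velocity tells them
apart.
\item[-] By the variational principle \cite{KH}, each $H_r$ with $r>0$ carries an
ergodic invariant probability measure of positive Kolmogorov--Sinai entropy. By
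\cite{BGKM}, it contains an uncountable Li--Yorke scrambled set.
\item[-] The proof also gives positive entropy for the Stokes--transport system,
which is the case $\varrho=0$ below.
\end{itemize}

We first design a steady flow with fifteen inclined interfaces whose only neutral
wave is a double one. The amplitude equation of this wave has a horseshoe. Its
orbits solve \eqref{B} only approximately, and their small errors could distort the
interfaces without bound over an infinite time. We therefore keep only some of the
itineraries. Among exponentially many exact solutions of period $T$, the pigeonhole
principle gives exponentially many that almost coincide near $t=0$. Any two of
these can be glued into an approximate solution of period $2T$. A KAM theorem with
constants polynomial in $T$ corrects it to an exact one. The entropy lost in these
doublings is summable.

Several ingredients are borrowed. The horseshoe comes from Ib\'a\~nez and
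Rodr\'iguez \cite{IR}, through a scaling that goes back to \cite{KT}. Tuning a
steady state to a degenerate bifurcation is also the starting point of \cite{Vak}.
The Newton scheme uses approximate inverses as in \cite{Zeh} and a moving frame as
in \cite{LGJV}. The selection and concatenation of orbits are modelled on
\cite{Kat,Gri}.

Section \ref{s2} sets up the equation for the interfaces and the horseshoe. Section
\ref{s3} constructs the steady flow. Section \ref{s4} proves the KAM theorem. In
Section \ref{s5} we prove Theorem \ref{main} and list some open questions.

\section{Preliminaries}\label{s2}

\subsection{Layered solutions}

Let $\T=\R/2\pi\mathbb Z$ and $\mathbb M=\T\times(\R/2\pi\ell\mathbb Z)$, with
coordinates $(s,y)$. The integer $\ell$ is fixed in Section \ref{s3}. Write $e=(1,0)$
and $\nabla^\perp=(-\partial_y,\partial_s)$. Given $N\in\ell\mathbb N$ and $R>0$, put
$(s,y)=\frac{2\pi N}L(x_1+2x_2,\,x_2-2x_1)$ and $k=\sqrt{5\lambda_1}\,N$. Measure time,
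velocity and temperature in the units
\begin{equation}\label{units}
(R\nu k^2)^{-1},\qquad R\nu k,\qquad \sqrt5\,R\nu^2k^3 .
\end{equation}
Then \eqref{B} becomes
\begin{equation}\label{vort}
R(\partial_t+u\cdot\nabla)\Delta\psi-\Delta^2\psi=(\partial_s-2\partial_y)\theta,
\qquad u=\bar v e+\nabla^\perp\psi ,
\end{equation}
together with $\partial_t\theta+u\cdot\nabla\theta=0$. Every solution on $\mathbb M$ with
mean-free $\theta$ gives a solution of \eqref{B}, after a Galilean transformation
removes the constant $\bar v$.

A \emph{profile} $\pp$ consists of distinct heights $y_1,\dots,y_n$, jumps
$a_1,\dots,a_n$ with $\sum a_i=0$, and a number $\bar v$. Let $\Theta(y)$ be the
mean-free step function with these jumps. Let $v(y)$ have mean $\bar v$ and satisfy
$v''=-2\Theta$. Then $(v(y)e,\Theta)$ is a steady state, and we call $v_i=v(y_i)$ its
\emph{speeds}. We always take
\[
R=\varrho/\|\Theta\|,
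\]
where $\|\Theta\|$ is the root mean square and $\varrho\ge0$ is a small parameter. If
$\theta$ is a rearrangement of $\Theta$, the solution of \eqref{B} then has Grashof
number
\begin{equation}\label{G}
G=50\pi N^3\varrho .
\end{equation}

We work near a profile $\pp_*$ with heights $y_i^*$ and speeds $v^*=(v_i^*)$. Our
unknown is
\[
X=(z,\gamma,\pp,\omega,c),\qquad\text{close to}\quad X_*=(0,v^*,\pp_*,1,0).
\]
Here $\gamma_i,\omega,c$ are functions of $t$, and $z_i=(z_i^1,z_i^2)$ are functions of
$(\alpha,t)\in\T\times\R$ with $\langle z_i^2\rangle=0$. Brackets denote the mean in
$\alpha$. The interfaces are the curves
\[
Z_i=\bigl(\alpha+z_i^1,\ y_i+z_i^2-\langle z_i^2\partial_\alpha z_i^1\rangle\bigr).
\]
Their mean heights $\langle Z_i^2\partial_\alpha Z_i^1\rangle$ equal $y_i$. So the function
$\theta$ that takes the values of $\Theta$ between these curves is a rearrangement of
$\Theta$. Let $u$ be the solution of \eqref{vort} for this $\theta$, bounded for
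$t\in\R$, with $\partial_t$ replaced by $\omega\partial_t+c\partial_s$ (see Lemma
\ref{vel}). Omitting the index $i$, set
\begin{equation}\label{F}
\cF(X)=\cD Z-ce-u(Z),\qquad \cD=\omega\partial_t+(c+\gamma)\partial_\alpha .
\end{equation}
If $\cF(X)=0$, the interfaces move with the fluid in the variables
$\int_0^tdt'/\omega$ and $s-\int_0^tc\,dt'/\omega$. We then obtain a complete trajectory
of \eqref{B}. Thus $\omega$ and $c$ only describe a change of clock and of frame.

Write $f\times g=f^1g^2-f^2g^1$. The mean heights are constant and $u$ has no flux
through the interfaces, so for every $X$
\begin{equation}\label{flux}
\langle Z_\alpha\times\cF(X)\rangle=0 .
\end{equation}

\subsection{Notation and function spaces}

We write $C^k=C^k_b(\T\times\R)$, normed by the largest supremum of a derivative.
For a Sobolev space $Y$, the spaces $L^2(Y)$ and $H^1(Y)$ refer to time and are
uniformly local. For $T$-periodic functions we use instead the norms over a period,
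with the measure $dt/T$. We put
\[
\mathsf E=L^2(H^{-1/2}(\T))\cap H^1(H^{-3/2}(\T)),\qquad \mathsf F=L^2(H^{1/2}(\T)).
\]
Let $[f]_t$ be the norm of $f$ on $[t,t+1]$ in any of these spaces. A linear operator
$P$ has \emph{fading memory}, with norm at most $C$, if
\[
\int_\R e^{-2|t-t_0|}[Pf]_t^2\,dt\le C^2\int_\R e^{-2|t-t_0|}[f]_t^2\,dt
\qquad\text{for all }t_0 .
\]
This norm is submultiplicative, and it controls the uniformly local operator norm.
If $P$ preserves $T$-periodicity, integration in $t_0$ shows that it also controls
the periodic $L^2$-based operator norm, uniformly in $T$.

For a translation invariant norm $E$ and $\sigma>0$, define
\[
|f|_{\sigma,E}=\sup_{j\ge0}\frac{(j+1)^2\sigma^j}{j!}\|\partial_\alpha^jf\|_E,\qquad
\|f\|_{\sigma,E}=\sup_{k\ge0}\frac{\sigma^k}{k!^3}|\partial_t^kf|_{\sigma,E}.
\]
We write $\|f\|_\sigma$ if $E=C^{10}$, and $\|f\|_{\sigma,I}$ if in addition $t$ is
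restricted to a set $I$. The definitions apply also to operators, on which
translations act by conjugation. We keep $\frac12\le\sigma\le4$. Reducing $\sigma$ by
$d$ gains one $\alpha$-derivative at the cost $C/d$, and one $t$-derivative at the
cost $C/d^3$.

By Leibniz' rule, a bounded bilinear map that commutes with translations is bounded
in these norms, up to an absolute factor. Applying this to Taylor series gives the
following \emph{extension principle}. A bounded holomorphic map on a $C^{10}$-ball
about $X_*$, with values in $E$ and commuting with translations, is also bounded and
holomorphic from a $\|\cdot\|_\sigma$-ball into $\|\cdot\|_{\sigma,E}$. The radius and
the bound change by absolute factors only.

\begin{Lemma}\label{time}
Suppose that $\partial_tf=P_1\partial_\alpha f+P_0f+g$ with
$\|P_i\|_{\sigma,\mathcal L(E)}\le C$. Then
\[
\|f\|_{\sigma-d,E}\le e^{C'/d}\bigl(|f|_{\sigma,E}+\|g\|_{\sigma,E}\bigr).
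\]
\end{Lemma}
\begin{proof}
Let $\sigma_k=\sigma-d+d/(k+1)$ and $x_k=\sigma^kk!^{-3}|\partial_t^kf|_{\sigma_k,E}$.
Apply $\partial_t^k$ to the equation. The $\alpha$-derivative costs $C(k+1)^2/d$, and
$\sum_l\binom kl^{-2}\le3$. Hence
\[
x_{k+1}\le\frac{C'}{d(k+1)}\max\{x_0,\dots,x_k,\|g\|_{\sigma,E}\}.
\]
The claim follows from $\sup_k(C'/d)^k/k!\le e^{C'/d}$.
\end{proof}

\subsection{Estimates for the velocity}

Given $\zeta=(\zeta_i)$, let $\dot\theta$ be the measure
$-\sum_ia_i(Z_i)_*(\zeta_i\,d\alpha)$. Solve the linearization of the equation for $u$
with the temperature variation $\dot\theta$, and let $\cG\zeta$ be the trace of the
resulting velocity on the interfaces. A superscript $0$ refers to $\varrho=0$, in
which case the velocity is local in time.

\begin{Lemma}\label{vel}
On a complex $C^{10}$-ball about $X_*$, uniformly for small $\varrho\ge0$:
\begin{enumerate}
\item[(i)] $\cF(X)\in C^0$ and $\nabla u(Z)\in H^1(H^{1/2})$ are bounded and holomorphic
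in $X$. So are $D\cF(X):C^{10}\to C^0$ and $\cG:L^2(H^{-1/2})\to\mathsf F$, as
operators with fading memory.
\item[(ii)] In the same sense, $\cF-\cF^0$, $\ \cG-\cG^0:\mathsf E\to\mathsf F$ and
$\partial_{(\omega,c)}[u(Z)]:L^2\to\mathsf F$ are $O(\varrho)$.
\item[(iii)] For real smooth $X$, a variation $\dot Z$ of the curves changes $u(Z)$ by
$\nabla u(Z)\dot Z+\cG(Z_\alpha\times\dot Z)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Take cutoffs $\chi_i(y)$ with disjoint supports, equal to $1$ near $y_i^*$. Pull the
equation back by $\Phi=(\alpha,y)+\sum\chi_i(y)(Z_i-(\alpha,y_i^*))$ and multiply it by
the Jacobian. The temperature becomes a step function with fixed jump locations,
and every term has zero mean. The derivatives become first order operators whose
coefficients are holomorphic in $X$ and close to constants.

Let $\mathcal X^k_j$ be the space of mean-free $\psi\in H^k(H^j(\mathbb M))$ with
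$\varrho\partial_t\psi\in H^k(H^{j-2})$. Let $R_*$ be the value of $R$ at $\pp_*$. On a
spatial frequency $\xi\ne0$, the inverse of $R_*\partial_t\Delta-\Delta^2$ is
$-|\xi|^{-4}$ times convolution with $\mu e^{-\mu t}1_{t>0}$, where
$\mu=|\xi|^2/R_*\ge2$. So it maps $H^k(H^{j-4})$ to $\mathcal X_j^k$ with fading memory,
uniformly in $\varrho$.

The source term lies in $H^1(H^{-1})$. For bounded $\psi\in\mathcal X^1_3$, the term
$R\operatorname{div}(u\Delta\psi)$ is $O(\varrho)$ in that space, and the variable
coefficients give a small perturbation. The contraction principle yields
$\psi\in\mathcal X^1_3$, holomorphic in $X$. Taking traces gives
$u(Z)\in H^1(H^{3/2})\subset C^0$ and the claim on $\nabla u(Z)$. The linearized
equation is solved by a Neumann series of operators with fading memory, both in
$\mathcal X^1_3$ and in $\mathcal X^0_2$. The first space gives the claim on $D\cF$. The
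second gives the claim on $\cG$, because $\nabla\dot\theta\in H^{-2}$ for
$\zeta\in H^{-1/2}$ by the trace theorem.

For (ii), the Stokes solution $\psi^0$ is bounded in $H^2(H^3)$. The inertial terms
applied to it are $O(\varrho)$ in $H^1(H^{-1})$, so $\psi-\psi^0=O(\varrho)$ in
$\mathcal X^1_3$. In particular $\partial_t\psi$ is bounded in
$H^1(H^1)\subset L^\infty(H^1)$. Variations of $\omega,c$ in $L^2$ therefore produce
sources of size $O(\varrho)$ in $L^2(H^{-1})$. Finally, for $\zeta\in\mathsf E$ the
linearized Stokes solution lies in $L^2(H^2)\cap H^1(H^1)$. The linearized inertial
terms applied to it are $O(\varrho)$ in $L^2(H^{-2})$.

For (iii), let $\tilde\psi=\psi\circ\Phi$. The Eulerian variation of $\psi$ has the
pull-back $\dot{\tilde\psi}-\dot\Phi\cdot(\nabla\psi)\circ\Phi\in\mathcal X^0_2$. It solves
the linearized equation in distributions, so it is the solution that defines $\cG$.
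The chain rule gives (iii).
\end{proof}

By the extension principle, these bounds hold in the norms with index $\sigma$. In
particular, $\cF$ is holomorphic on a fixed $\|\cdot\|_\sigma$-ball, with
$\|\cF\|_{\sigma-d}\le Cd^{-C}$. If $I'$ is the $\mathsf L$-neighbourhood of an interval
$I$, fading memory gives, for $X,X'$ in this ball,
\begin{equation}\label{memory}
\|\cF(X)-\cF(X')\|_{\sigma-d,I}\le Cd^{-C}\bigl(\|X-X'\|_{\sigma,I'}+e^{-\mathsf L}\bigr).
\end{equation}

Define the \emph{normal operator}
\[
\cN(\zeta,\dot\omega,\dot c)=\cD\zeta-Z_\alpha\times\cG\zeta
+Z_\alpha\times\partial_{(\omega,c)}\cF\,(\dot\omega,\dot c).
\]
If $\langle\zeta\rangle=0$, each of its terms has zero mean in $\alpha$; for the last
one, differentiate \eqref{flux}. The variations $\dot X$ with $\dot\pp=0$ produce
exactly those $\dot Z$ for which $\zeta=Z_\alpha\times\dot Z$ has zero mean. The matrix
$\nabla u$ is trace-free and $\cF_\alpha=\cD Z_\alpha-\nabla u(Z)Z_\alpha$. So for these
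variations Lemma \ref{vel}(iii) gives
\begin{align}
Z_\alpha\times D\cF\,\dot X&=\cN(\zeta,\dot\omega,\dot c)-\cF_\alpha\times\dot Z,
\label{normal}\\
D\cF\,\dot X&=(\cD\xi+\dot\gamma)Z_\alpha+\xi\cF_\alpha
\qquad\text{if }\dot Z=\xi Z_\alpha,\ \dot\omega=\dot c=0.\label{tangent}
\end{align}

\subsection{A horseshoe}

By a \emph{horseshoe} we mean a compact hyperbolic set without equilibria on which
the flow is a suspension of the full shift on two symbols. Horseshoes persist under
$C^1$-small perturbations \cite{KH}.

\begin{Lemma}[\cite{IR,Shi}]\label{IR}
For some real $m_0,m_1,m_2$, the equation $Q'''=m_0+m_1Q'+m_2Q''+Q^2$ has a horseshoe.
\end{Lemma}

Indeed, this family is a generic unfolding of the nilpotent singularity of
codimension three in $\R^3$. Every such unfolding contains Shil'nikov homoclinic
orbits (\cite{IR}; see also \cite[Theorem A]{BIR}), and such orbits are accumulated by
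horseshoes \cite{Shi}. An independent, computer-assisted proof that Shil'nikov orbits
occur in this family, with $m_2=0$, is given in \cite{Wil}.

For $W=(A,B)\in\C^2$ consider
\begin{equation}\label{ode}
W'=\VV(W):=\bigl(B,\ \beta_0A+\beta_1B+\kappa|A|^2A\bigr).
\end{equation}
Modulo the rotations $W\mapsto e^{i\varphi}W$, the variables $x=B/A$ and $\rho=|A|^2$
satisfy
\begin{equation}\label{red}
x'=-x^2+\beta_1x+\beta_0+\kappa\rho,\qquad \rho'=2\rho\operatorname{Re}x .
\end{equation}
Where $\VV(W)$ and $iW$ are independent over $\R$, let $P(W)$ be the orthogonal
projection onto their real span. Let $\Pi(W):\C^2\to\R^2$ give the coordinates of
this projection in that basis.

\begin{Lemma}\label{horse}
There are $\beta_0,\beta_1,\kappa\in\C$ for which \eqref{red} has a horseshoe in
$\{\rho>0\}$, whose preimage $\Lambda\subset\C^2$ has the following properties.
\begin{enumerate}
\item[(i)] An orbit in $\Lambda$ is determined, up to rotation, by $|A|$ on a time
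interval.
\item[(ii)] There are $\epsilon_0,C>0$ such that, if $W$ is periodic and
$\dist(W,\Lambda)+|W'-\VV(W)|\le\epsilon_0$, then
\[
\mathcal L_W=\partial_\tau-D\VV(W)+P(W)
\]
has an inverse $L^p\to W^{1,p}$ of norm at most $C$ on functions of the same period,
for $p=2,\infty$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For real $k_1,k_2,k_3$ take $\beta_1=-\epsilon k_1$, $\kappa=i+\epsilon^2k_2$ and
$\beta_0=-\kappa+\epsilon^6k_3$. Put $x=i\epsilon^3x_1+\frac12\epsilon^5x_3$ and
$\rho=1+\epsilon^4x_2$, and multiply time by $\epsilon$. As $\epsilon\to0$, \eqref{red}
converges in $C^1_{\rm loc}$ to
\[
x_1'=x_2-k_1x_1,\qquad x_2'=x_3,\qquad x_3'=2x_1^2+2k_2x_2-k_1x_3+2k_3 .
\]
Here $Q=2x_1+k_1k_2$ solves $Q'''=4k_3-k_1^2k_2^2+(2k_2-k_1^2)Q'-2k_1Q''+Q^2$. All
values of $(m_0,m_1,m_2)$ occur, so Lemma \ref{IR} gives a horseshoe for some $k_j$ and
small $\epsilon$.

By \eqref{red}, $\rho$ determines $\operatorname{Re}x$ and $(\operatorname{Im}x)^2$.
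Orbits are analytic, so two different orbits with the same $\rho$ have opposite
$\operatorname{Im}x$. The equation
$\operatorname{Im}x'=(\beta_1-2\operatorname{Re}x)\operatorname{Im}x+\rho-1$ then forces
$\rho\equiv1$, and both are equilibria. This proves (i).

Along an orbit in $\Lambda$, $\mathcal L_W$ annihilates $e^{-\tau}\VV(W)$ and
$e^{-\tau}iW$. On the quotient by these two directions it induces the transverse
linearized flow of the horseshoe. Thus it has a uniform exponential dichotomy, and
$\|f\|_{W^{1,p}(\R)}\le C\|\mathcal L_Wf\|_{L^p(\R)}$. A curve as in (ii) is close to an
orbit in $\Lambda$ on each interval of a large fixed length $l$, if $\epsilon_0$ is
small. Apply the estimate to $f$ times a cutoff at scale $l$, and take the $L^p$ norm
over the position of the cutoff. The commutator is $O(1/l)$ and can be absorbed. So
the estimate holds for periodic functions. An injective periodic linear ODE operator
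is bijective, which proves (ii).
\end{proof}

We fix these $\beta_0,\beta_1,\kappa$.

\section{A degenerate layered steady state}\label{s3}

In this section $\varrho=0$. We write the interfaces as graphs $y=y_i+\eta_i(s,t)$
with mean-free $\eta_i$. They evolve by
\begin{equation}\label{graph}
\partial_t\eta=\partial_s\Psi(\eta),\qquad \Psi_i(\eta)=\psi(s,y_i+\eta_i)-\bar v\eta_i .
\end{equation}
The Green function of $(\partial_y^2-m^2)^2$ on $\R$ is $(1+m|y|)e^{-m|y|}/(4m^3)$. So on
the mode $e^{ims}$, $m\ge1$, the linearization of \eqref{graph} is
$\partial_t\eta=-imM_m\eta$, where
\begin{equation}\label{M}
(M_m)_{ij}=v_i\delta_{ij}-K_m(y_i-y_j)a_j
\end{equation}
and $K_m$ is the $2\pi\ell$-periodization of
\[
\frac{e^{-m|y|}}{4m^2}\bigl(i(1+m|y|)+2my\bigr).
\]
Note that $K_m(-y)=-\overline{K_m(y)}$.

Suppose that $M_2$ is invertible and that $0$ is a double eigenvalue of $M_1$, with
$M_1\ee_0=0$, $-iM_1\ee_1=\ee_0$ and left null vector $\ee^*$. Choose $\eta^{(2)}$ so that
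$\eta=A\ee_0e^{is}+A^2\eta^{(2)}e^{2is}+{\rm c.c.}$ satisfies
$\partial_s\Psi(\eta)=O(|A|^3)$. Let $\mathsf c$ be the coefficient of $|A|^2Ae^{is}$ in
$\partial_s\Psi(\eta)$. We call $\ee^*\mathsf c/\ee^*\ee_1$ the \emph{cubic coefficient}.

\begin{Theorem}\label{profile}
There are $\ell\in\mathbb N$, a nonempty open set
$\mathcal V\subset(\R\setminus\{0\})^{15}$, and a smooth family of profiles $\pp(v,q)$,
defined for $v\in\mathcal V$ and small $q=(q_0,q_1)\in\C^2$, with fifteen nonzero jumps
and with speeds $v$, such that:
\begin{enumerate}
\item[(i)] $-iM_1\ee_0=q_0\ee_1$ and $-iM_1\ee_1=\ee_0+q_1\ee_1$, for smooth independent
vectors $\ee_0,\ee_1$;
\item[(ii)] for $q=0$, the only real eigenvalue of any $M_m$, $m\ge1$, is the
eigenvalue $0$ of $M_1$, and its algebraic multiplicity is two;
\item[(iii)] for $q=0$, the cubic coefficient equals $\kappa$.
\end{enumerate}
\end{Theorem}
\begin{proof}
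\textbf{Step 1: Three strong and twelve weak interfaces.}
Let $V$ have period $9/2$, with $V(0)=0$ and $V'$ piecewise linear through the points
$(-1,-2)$, $(2,4)$, $(3,-6)$, $(\frac72,-2)$. Put $h=4\pi\ell/9$ and
$v^0(y)=h^2V(y/h)-\frac14$. This is the velocity of a profile with heights
$-h,2h,3h$, jumps $3,6,-9$, and speeds $h^2-\frac14$, $4h^2-\frac14$, $3h^2-\frac14$.
On $[-1,1]$ we have $v^0=y^2-\frac14$.

Take two sets $J_\pm$ of six further indices and a small $w>0$. Add interfaces with
\[
y_j=\pm\tfrac12+wY_j,\qquad a_j=wb_j\qquad(j\in J_\pm).
\]
Adjust $\bar v,a_1,a_2,a_3$ so that $v_i=v^0(y_i)+w\mu_i$ for $i\le3$, with given
$\mu_i$. There is exactly one way to do this. Indeed, if a periodic $C^1$ quadratic
spline with three knots vanishes at the knots, its slope changes sign from each knot
to the next, so it is zero.

For $j\in J_\pm$ define $\mu_j=v_j/w$. At $w=0$, $\mu_j$ equals $\pm Y_j$ plus a linear
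function of $(b,\mu_1,\mu_2,\mu_3)$ that is the same for all $j\in J_\pm$. So we may
use $(\mu,b)$ as parameters. We take the twelve $\mu_j$, $j\in J_\pm$, distinct and
nonzero.

\textbf{Step 2: The limit $w\to0$.}
Since $\sum a_j=0$, we have $\theta=\sum a_j\vartheta_j$, where $\vartheta_j$ is the
mean-free sawtooth function of $y$ with its unit jump moved to the $j$th graph. Hence
$\Psi_i=-\bar v\eta_i+\sum_ja_j\Psi_{ij}(\eta_i,\eta_j)$, where $\Psi_{ii}$ does not depend
on the profile. For $i\ne j$, the Taylor coefficients of $\Psi_{ij}$ on given Fourier
modes are formed from the derivatives at $y_i-y_j$ of the kernels $K_m$ and of the
piecewise polynomial kernel of the zero mode. These are smooth up to $0$ from either
side.

Put $\Sigma=\diag(wI_3,I_{12})$, $\eta=w\Sigma\tilde\eta$ and $\tilde t=wt$. Then
$\Sigma\partial_{\tilde t}\tilde\eta=w^{-2}\partial_s\Psi(w\Sigma\tilde\eta)$, and the Taylor
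coefficients of the right side extend smoothly to $w=0$. Every nonlinear term of
$\Psi$ is $O(w^3)$, except for $-\frac12(v^0)'(y_j)\eta_j^2$ with $j\in J_\pm$. At $w=0$
the first three equations are linear constraints. Eliminating them leaves a system
of water-bag type:
\begin{equation}\label{bag}
\partial_{\tilde t}\tilde\eta_j+\partial_s\bigl(\mu_j\tilde\eta_j\pm\tfrac12\tilde\eta_j^2
-\phi_\pm\bigr)=0\quad(j\in J_\pm),\qquad
\hat\phi(m)=\mathsf K_m\Bigl(\sum_{j\in J_\pm}b_j\hat{\tilde\eta}_j(m)\Bigr)_\pm .
\end{equation}
The $2\times2$ matrix $\mathsf K_m$ consists of the values of $K_m$ between the heights
$\pm\frac12$, plus a term $O(\ell^{-2}m^{-4})$ from the elimination. It does not depend
on $(\mu,b)$. Set
\[
Q_m(x)=\det\bigl(I-\mathsf K_m\diag(x_+,x_-)\bigr),\qquad
D^\pm(\lambda)=\sum_{j\in J_\pm}\frac{b_j}{\mu_j-\lambda}=\sum_{k\ge1}D_k^\pm\lambda^{k-1}.
\]
The analogue of $M_m$ for \eqref{bag} has the characteristic polynomial
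\begin{equation}\label{char}
Q_m\bigl(D^+(\lambda),D^-(\lambda)\bigr)\prod_{j\in J_+\cup J_-}(\mu_j-\lambda).
\end{equation}

As $\ell\to\infty$, the coefficients of $Q_m(4m^2x)$ converge, uniformly in $m$, to
those of
\[
1-i(x_++x_-)+f_mx_+x_-,\qquad f_m=e^{-2m}(1+2m+5m^2)-1 .
\]
We have $f_1=8e^{-2}-1>0$, and $-1\le f_m\le-\frac12$ for $m\ge2$. Homogenize in each
variable, and look for zeros on the compact set $(\R\cup\{\infty\})^2$. For $m\ge2$
there are none. For $m=1$ there are two, $x_+=-x_-=\pm f_1^{-1/2}$, and at each the two
partial derivatives are independent over $\R$. These properties are stable under
perturbation. Fix $\ell$ so large that they hold for all $Q_m$, and that
$-i(K_m(y_i-y_j))_{i,j\le3}$ is positive definite for all $m$.

\textbf{Step 3: Choice of the weak jumps.}
Let $x^\circ$ be one of the two real zeros of $Q_1$. Prescribe
\[
D_1^\pm=x_\pm^\circ,\qquad D_2^\pm=D_4^\pm=0,\qquad D_3^\pm=1 .
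\]
Then $\lambda=0$ is a root of \eqref{char} of order exactly two for $m=1$. Take a
nonzero column $\phi$ and a nonzero row $\phi^*$ with
$\phi=\mathsf K_1\diag(x^\circ)\phi$ and $\phi^*=\phi^*\diag(x^\circ)\mathsf K_1$. By
Jacobi's formula, the numbers $\phi^*_\pm\phi_\pm$ are a common nonzero multiple of
$\partial_\pm Q_1(x^\circ)$. So they are independent over $\R$.

For \eqref{bag} the kernel on the first mode is one-dimensional, and for $j\in J_\pm$
substitution gives
\[
\ee_{0,j}=\frac{\phi_\pm}{\mu_j},\quad \ee_{1,j}=\frac{i\phi_\pm}{\mu_j^2},\quad
\ee^*_j=\frac{b_j\phi_\pm^*}{\mu_j},\quad
\eta^{(2)}_j=\frac{\phi^{(2)}_\pm\mp\frac12\ee_{0,j}^2}{\mu_j},\quad
\mathsf c_j=\mp i\,\overline{\ee_{0,j}}\,\eta_j^{(2)} .
\]
Here $(I-\mathsf K_2\diag(x^\circ))\phi^{(2)}=\mathsf K_2(\mp\frac12\phi_\pm^2)_\pm$, so
$\phi^{(2)}$ does not depend on $D_5^\pm$. The cubic coefficient is therefore
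\[
\frac{\sum_\pm\phi_\pm^*\bigl(\frac12D_5^\pm|\phi_\pm|^2\phi_\pm
\mp\overline{\phi_\pm}\,\phi^{(2)}_\pm\bigr)}{\sum_\pm\phi^*_\pm\phi_\pm}.
\]
This is an affine bijection from $(D_5^+,D_5^-)\in\R^2$ onto $\C$. Choose $D_5^\pm$ to
make it equal to $\kappa$.

By the Vandermonde determinant, the five prescribed moments
$D_k^\pm=\sum b_j\mu_j^{-k}$ leave a line of choices for $(b_j)_{j\in J_\pm}$, on which no
$b_j$ is constant. Neither is $D^\pm(\lambda)$ constant on it, if $\lambda\ne0$ is not a
pole. Otherwise $\mu^5-(\mu-\lambda)g(\mu)$ would vanish at six points for some
polynomial $g$ of degree at most four, although it is nonzero at $\mu=\lambda$.

Choose nonzero $b_j$ for $j\in J_+$. There are finitely many real $\lambda\neq0$ for
which $D^+(\lambda)$ is the first coordinate of a real zero of $Q_1$. Choose nonzero
$b_j$ for $j\in J_-$ so that $D^-(\lambda)$ differs from the second coordinate at each
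of them. Now \eqref{char} has no real root for any $m$, except the double root above.
The poles $\lambda=\mu_j$ are not roots because $Q_m$ has no zeros at infinity.

\textbf{Step 4: Small $w>0$.}
Near $\lambda=0$ write $\det(w^{-1}M_1\Sigma-\lambda\Sigma)$ as a nonvanishing factor
times a monic quadratic polynomial. The two coefficients of this polynomial are
smooth up to $w=0$. At $w=0$ they depend submersively on $(D_1^\pm,D_2^\pm)$, because
the value and the derivative of $Q_1(D(\lambda))$ at $0$ do. On their common zero set
the kernel stays one-dimensional. The cubic coefficient, which is unchanged by the
scaling of Step 2, is smooth on that set up to $w=0$. At $w=0$ it depends
submersively on $D_5^\pm$.

For a small fixed $w$, the implicit function theorem now gives a family with
prescribed $\mu$ and prescribed quadratic factor that satisfies (iii). Since $v$ is an
invertible affine function of $\mu$, this is the family $\pp(v,q)$. Extend $\ee_1$
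smoothly within the two-dimensional spectral subspace, and define $\ee_0$ by the
second equation in (i). The first equation is the Cayley--Hamilton theorem.

It remains to prove (ii). For real $\lambda$,
\[
M_m-\lambda=\Bigl(\diag\Bigl(\frac{v_j-\lambda}{a_j}\Bigr)-(K_m(y_i-y_j))_{i,j}\Bigr)\diag(a).
\]
The $\mu_j$ with $j\in J_\pm$ are distinct, and the three strong speeds are distinct and
nonzero. So there is $c_1>0$, independent of $w$ and $\lambda$, such that
$|v_j-\lambda|<c_1|a_j|$ for at most one $j$. The kernel is $O(m^{-2})$, and the Schur
complement at that index has imaginary part
$-\operatorname{Im}K_m(0)+O(m^{-4})$, where $\operatorname{Im}K_m(0)\ge1/(4m^2)$. Hence
$M_m$ has no real eigenvalue for $m>\bar m$, with $\bar m$ independent of $w$.

For $m\le\bar m$, twelve eigenvalues of $w^{-1}M_m$ converge to the roots of
\eqref{char} as $w\to0$. The other three eigenvalues of $M_m$ converge to those of
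the matrix \eqref{M} for $v^0$. These are not real: pairing
$(\diag(v)-\lambda)\eta=K\diag(a)\eta$ with $\diag(a)\eta$ would equate a real number with
a nonzero imaginary one. So (ii) holds for small $w$.
\end{proof}

Fix $v^*\in\mathcal V$ whose coordinates are quadratic irrationals, and put
$\pp_*=\pp(v^*,0)$. The next lemma embeds \eqref{ode} in the interface equation, to any
order.

\begin{Lemma}\label{formal}
Let $k_*\ge10$. For small $\delta>0$ and $v$ near $v^*$, there are a map
$\XX_\delta(W,v)=(z,\gamma,\pp)$ and a polynomial vector field $\VV_\delta(W,v)$ with the
following properties.
\begin{enumerate}
\item[(i)] $\pp=\pp(v,\delta^2\beta_0,\delta\beta_1)$. The functions $z$ and $\gamma-v$ are
polynomials in $\delta A$, $\delta^2B$ and their conjugates, with no constant term. Their
coefficients are trigonometric polynomials in $\alpha$, smooth in $(v,\delta)$. The
linear part of $z^2$ is $(\delta A\ee_0+\delta^2B\ee_1)e^{i\alpha}+{\rm c.c.}$, and $\gamma$
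has no linear part.
\item[(ii)] $\VV_\delta=\VV+(0,O(\delta))$ on bounded sets, together with all derivatives
in $(W,v)$.
\item[(iii)] For any functions $W,\omega,c$ of $t$,
\begin{equation}\label{inv}
\cF^0(\XX_\delta(W,v),\omega,c)=\partial_WZ\,\bigl[\omega W_t+icW-\delta\VV_\delta(W,v)\bigr]
+\mathsf R_\delta(W,v).
\end{equation}
Here $\mathsf R_\delta$ is a power series in the variables of (i), with no terms of
degree $\le k_*$. It converges near $0$ in $|\cdot|_{3,C^{10}(\T)}$, smoothly in
$(v,\delta)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We first use unscaled amplitudes. We seek a formal solution
$\eta=(A\ee_0+B\ee_1)e^{is}+{\rm c.c.}+\cdots$ of \eqref{graph}, with $A_t=B$ and
$B_t=q_0A+q_1B+\mathsf f$, where $\mathsf f$ is nonlinear. We require rotations of $(A,B)$
to correspond to translations in $s$. Let $\mathcal T$ be differentiation along the
linear part of this vector field. At $q=0$ it is nilpotent on polynomials of each
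degree.

In each degree, the mode $m\ge2$ requires inverting $\mathcal T+imM_m$. This is
possible by Theorem \ref{profile}(ii), and the same holds for $m=1$ on the spectral
complement of $\ee_0,\ee_1$. On their span, the unknowns are a term $g\ee_1$ of $\eta$ and
a term of $\mathsf f$. At $q=0$ they enter through the bijection
$(g,\mathsf f)\mapsto-g\ee_0+(\mathcal Tg+\mathsf f)\ee_1$. The equation for $m=0$ holds
automatically. So we can solve up to degree $k_*$, smoothly in $(v,q)$ for small $q$.
By symmetry $\mathsf f$ has no quadratic terms. Pairing the cubic equation with $\ee^*$
shows that at $q=0$ the coefficient of $|A|^2A$ in $\mathsf f$ is $\kappa$, for every $v$.

Next put $Z_i=(\alpha+z_i^1,\,y_i+\eta_i(\alpha+z_i^1))$. We solve
$\partial_tz^1+\gamma(1+z^1_\alpha)=u^1(Z)$ degree by degree, with $\langle z^1\rangle=0$.
The mean of this equation determines $\gamma$. The other modes require inverting
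$\mathcal T+imv_i$, and $v_i\ne0$.

Truncate $z,\gamma,\mathsf f$ at degree $k_*$. Substitute $(\delta A,\delta^2B)$ for
$(A,B)$, and take $q=(\delta^2\beta_0,\delta\beta_1)$. This gives (i) and (ii). By
equivariance, $\omega Z_t+c(Z_\alpha-e)=\partial_WZ[\omega W_t+icW]$, which gives
\eqref{inv}. The remainder is analytic by Lemma \ref{vel} and the extension principle.
\end{proof}

\section{Periodic solutions}\label{s4}

From now on $\delta$ is small and $0\le\varrho\le\delta^{k_*}$. Constants $C$ may depend on
$k_*$. They do not depend on $\delta,\varrho,\sigma,d$ or on the period. For $T$-periodic
$X$ define
\[
\cR(X)=\frac1T\int_0^T\frac{c+\gamma}{\omega}\,dt-v^*\in\R^{15}.
\]
The condition $\cR=0$ fixes the rotation numbers of the fluid particles along the
interfaces. We call $X$ \emph{exact} if it is real, $\cF(X)=0$ and $\cR(X)=0$.

\subsection{Approximate solutions}

\begin{Lemma}\label{models}
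There are a period $T_0\in2\pi\mathbb N$, comparable to $\delta^{-3/2}$, and a finite set
$\mathcal M$ of $T_0$-periodic pairs $(X,W)$, called \emph{models}, such that
$\log\#\mathcal M\ge T_0^{1/3}/C$. Each model has the form $X=(\XX_\delta(W,v),\omega,c)$
and satisfies
\begin{gather}
\omega W_t+icW=\delta\VV_\delta(W,v),\qquad \cR(X)=0,\qquad
\|\cF(X)\|_2\le C\delta^{k_*},\label{model}\\
\|X-X_*\|_3+\dist(W,\Lambda)\le C\delta,\qquad \|W\|_3\le C,\qquad |c|\le C\delta^{3/2}.
\notag
\end{gather}
For two different models, the values of $|A|$ differ by at least $\epsilon_1$ at some
time, where $\epsilon_1>0$ is independent of $\delta$.
\end{Lemma}
\begin{proof}
We use the slow time $\tau=\delta t$. Let $k=\lfloor\delta^{-1/2}\rfloor$. The $2^k$
periodic words of length $k$ give closed orbits of \eqref{red}, starting on the
cross-section of the horseshoe, with periods comparable to $k$. At least
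$2^k\delta/(Ck)\ge e^{k/2}$ of these periods $\tau_1$ lie in one interval
$[\tau_0,\tau_0+2\pi\delta]$, where $\tau_0=\delta T_0$ and $T_0\in2\pi\mathbb N$. Two such
orbits have different itineraries, so they are a fixed distance apart at some time
$\tau\le\tau_0+C$. By Lemma \ref{horse}(i) and compactness, their values of $|A|$ then
differ by some fixed $2\epsilon_1$ within one more unit of time.

A lift $\hat W$ of such an orbit satisfies $\hat W(\tau+\tau_1)=e^{i\varphi}\hat W(\tau)$
with $|\varphi|\le\pi$. The curve
$W_0(\tau)=e^{-i\varphi\tau/\tau_0}\hat W(\tau\tau_1/\tau_0)$ has period $\tau_0$. It solves
$\hat\omega W_0'+i\hat cW_0=\VV(W_0)$, where $\hat\omega=\tau_0/\tau_1=1+O(\delta)$ and
$\hat c=\varphi/\tau_1=O(\delta^{1/2})$. We seek $W$ with
\[
(\omega,c/\delta)=(\hat\omega,\hat c)+\Pi(W_0)(W-W_0).
\]
The first equation of \eqref{model}, divided by $\delta$, then has error $O(\delta)$ at
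$W_0$ and linearization $\mathcal L_{W_0}+O(\delta^{1/2})$. Lemma \ref{horse}(ii) and the
contraction principle give a periodic solution $W=W_0+O(\delta)$, continuous in $v$.
Since $\cR=v-v^*+O(\delta)$, Brouwer's theorem gives $v=v^*+O(\delta)$ with $\cR=0$.

The pair $(W_0,W)$ solves an analytic autonomous ODE in a fixed compact set. So it is
uniformly analytic in $\tau$, which gives the bounds in $\|\cdot\|_3$. The bound on $\cF$
follows from \eqref{inv} and Lemma \ref{vel}(ii).
\end{proof}

Let $1\le\sigma\le2$. For a pair $(X,W)$ of period $T\in T_0\mathbb N$, with $X$ real, put
\[
\dist_\sigma(X,W)=\sup_t\ \min_{(X',W')\in\mathcal M}\|(X-X',W-W')\|_{\sigma,\{t\}} .
\]
We call the pair \emph{admissible} if $\dist_\sigma\le\delta^{10}$. The nearest model may
change with $t$. The curve $W$ only records the position in the horseshoe, and the
Newton scheme will not change it.

Let $(X,W)$ be admissible, let $v$ be the speeds of its profile, and set
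$\tilde X=(\XX_\delta(W,v),\omega,c)$. Comparison with a model at each time gives
\begin{equation}\label{adm}
\|X-\tilde X\|_\sigma+\sup_t|\omega W_t+icW-\delta\VV_\delta(W,v)|\le C\delta^{10}.
\end{equation}
The bounds in the second line of \eqref{model} also hold, with $\sigma$ in place of $3$.

\subsection{The normal operator}

\begin{Lemma}\label{inverse}
Let $(X,W)$ be admissible. On $T$-periodic $f$ with $\langle f\rangle=0$, the operator
$\cN$ has a linear right inverse $f\mapsto(\zeta,\dot\omega,\dot c)$. It satisfies
$\langle\zeta\rangle=0$, the functions $\dot\omega,\dot c$ have time frequencies in
$[-1,1]$, and
\[
|\zeta|_{\sigma',\mathsf E}+\|(\dot\omega,\dot c)\|_{L^2}\le C\delta^{-3}|f|_{\sigma',\mathsf F}
\qquad\text{for all }\tfrac12\le\sigma'\le\sigma .
\]
\end{Lemma}
\begin{proof}
\textbf{Step 1: The noncritical modes.}
Fix a large $\bar m$. Define a real operator $\cN_*$ on the mode $e^{im\alpha}$ by
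\[
\cN_*=\partial_t+imM_m(\pp_*)\quad(1\le m\le\bar m),\qquad
\cN_*=\omega\partial_t+im(c+\gamma_i)+\frac{a_i^*}{4m}\quad(m>\bar m),
\]
where $a_i^*$ are the jumps of $\pp_*$. For $m>\bar m$, multiply $\cN_*\zeta_m=f_m$ by
$\overline{\zeta_m}/\omega$, take the real part and integrate over a period. Since
$a_i^*\ne0$, this gives $\|\zeta_m\|_{L^2}\le Cm\|f_m\|_{L^2}$, and the equation gives
$\|\partial_t\zeta_m\|_{L^2}\le Cm^2\|f_m\|_{L^2}$. So on these modes $\cN_*$ has an inverse
$\mathsf F\to\mathsf E$, bounded independently of $\bar m$ and $T$.

For $m\le\bar m$, Theorem \ref{profile}(ii) gives an inverse bounded independently of
$T$, on the spectral complement of the range of
\[
\cE_*g=(g_0\ee_0+g_1\ee_1)e^{i\alpha}+{\rm c.c.},\qquad g\in L^2(\C^2).
\]
Thus we can solve $\cN_*\zeta^h+\cE_*g=f$ with uniform bounds. The solution operator
commutes with $\partial_\alpha$.

Let $\tilde Z$ be the curves of $\tilde X$, and put
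$\cE=\tilde Z_\alpha\times\partial_W\tilde Z$. Its values have zero mean. By Lemma
\ref{formal}(i), $\cE\diag(\delta^{-1},\delta^{-2})=\cE_*+O(\delta)$. Next, at $X_*$ the
operator $-Z_\alpha\times\cG^0$ has the symbol
\[
-imK_m(y_i^*-y_j^*)a^*_j=\frac{a_i^*}{4m}\delta_{ij}+O(e^{-m/C}).
\]
By Lemma \ref{vel}, the operator $\cN(\cdot,0,0)-\cN_*:\mathsf E\to\mathsf F$ is therefore
the sum of a term $O_{\bar m}(\delta)$ and of a term $O(e^{-\bar m/C})$ that acts only on
the modes $|m|>\bar m$. These bounds hold in the norms $|\cdot|_{\sigma'}$. Fix $\bar m$
large and then take $\delta$ small. A Neumann series solves
\begin{equation}\label{hyp}
\cN(\zeta^h,0,0)+\cE\diag(\delta^{-1},\delta^{-2})g=f,\qquad
|\zeta^h|_{\sigma',\mathsf E}+\|g\|_{L^2}\le C|f|_{\sigma',\mathsf F}.
\end{equation}

\textbf{Step 2: The critical modes.}
Put
\[
\mathsf l=\omega\dot W_t+ic\dot W-\delta D_W\VV_\delta\,\dot W+\dot\omega W_t+i\dot cW .
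\]
Let $(\dot\omega,\dot c/\delta)$ be the truncation of $\Pi(W)\dot W$ to $t$-frequencies in
$[-1,1]$. In the time $\tau$, the truncation error is $O(\delta)\|\dot W\|_{H^1_\tau}$.
Hence $\mathsf l/\delta=\mathcal L_W\dot W+O(\delta^{1/2})\|\dot W\|_{H^1_\tau}$ in $L^2$. By
Lemma \ref{horse}(ii) we can solve $\mathsf l=\diag(\delta^{-1},\delta^{-2})g$, with
\[
\|\dot W\|_{H^1_\tau}+\|(\dot\omega,\dot c)\|_{L^2}\le C\delta^{-3}\|g\|_{L^2}.
\]

Differentiate \eqref{inv} in the direction $(\dot W,\dot\omega,\dot c)$, and use
\eqref{normal} and \eqref{adm}. We find that the normal operator at $\tilde X$, with
$\varrho=0$, maps $(\cE\dot W,\dot\omega,\dot c)$ to
$\cE\mathsf l+O(\delta^{10}\delta^{-3})\|g\|_{L^2}$. The function $\cE\dot W$ is a
trigonometric polynomial in $\alpha$ of bounded degree. So by \eqref{adm} and Lemma
\ref{vel}, the same holds for $\cN$. With \eqref{hyp} this gives
\[
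|\cN(\zeta^h+\cE\dot W,\dot\omega,\dot c)-f|_{\sigma',\mathsf F}\le C\delta^7|f|_{\sigma',\mathsf F}.
\]
A second Neumann series finishes the proof. None of the operators used depends on
$\sigma'$.
\end{proof}

\subsection{Exact solutions}

\begin{Theorem}\label{KAM}
There is an absolute integer $k_0$, independent of $k_*$, with the following property.
Let $1\le\sigma-d<\sigma\le2$, and let $(X,W)$ have period $T\in T_0\mathbb N$, with $X$
real. Suppose that
\[
\dist_\sigma(X,W)\le\tfrac12\delta^{10},\qquad
\|\cF(X)\|_\sigma+|\cR(X)|\le T^{-k_0}e^{-C/d}.
\]
Then there is an exact $T$-periodic $X'$ with $\|X'-X\|_{\sigma-d}\le T^{-10}$.
\end{Theorem}
\begin{proof}
We first describe one Newton step at an admissible pair, with error
$\varepsilon=\|\cF\|_\sigma+|\cR|$. The letter $\Gamma$ denotes factors $T^ke^{C/d}$ with an
absolute exponent $k$. Note that $\delta^{-3}\le CT^2$. We divide the loss $d$ among the
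finitely many estimates below.

\textbf{Step 1: An approximate inverse at a fixed profile.}
Let $\nn=(0,1)/Z^1_\alpha$, so that $Z_\alpha\times\nn=1$. Given a vector function $f$,
use Lemma \ref{inverse} to solve
\[
\cN(\zeta,\dot\omega,\dot c)=Z_\alpha\times f-\langle Z_\alpha\times f\rangle .
\]
All time derivatives of $\dot\omega,\dot c$ are bounded in $L^2$ by their $L^2$ norms.
After division by $\omega$, the equation for $\zeta$ has the form required in Lemma
\ref{time}, with $E=L^2(H^{-1/2})$. Passing from this norm to $C^{10}$ costs
$CT^{1/2}d^{-C}$. Let $\dot X_1$ be the variation with $\dot Z=\zeta\nn$, these
$\dot\omega,\dot c$, and $\dot\gamma=\dot\pp=0$. Then
$\|\dot X_1\|_{\sigma-d}\le\Gamma\|f\|_\sigma$.

Put $g=(f-D\cF\dot X_1)\times\nn$ and $\dot\gamma=\langle g\rangle$. We next solve
\[
(\cD-\omega\cR\,\partial_\alpha)\xi=g-\langle g\rangle,\qquad\langle\xi\rangle=0 .
\]
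On the mode $m\ne0$ of the $i$th interface this is a scalar ODE with monodromy
$e^{-imTv_i^*}$. Since $T\in2\pi\mathbb N$ and $v_i^*$ is a quadratic irrational,
$|e^{imTv_i^*}-1|\ge1/(C|m|T)$. Hence $\sup|\xi_m|\le C|m|T^2\sup|g_m|$, and Lemma
\ref{time} bounds the time derivatives. Let $\dot X_2$ be the variation with
$\dot Z=\xi Z_\alpha$ and this $\dot\gamma$, and set $\cS f=\dot X_1+\dot X_2$. Then
$\|\cS f\|_{\sigma-d}\le\Gamma\|f\|_\sigma$. By \eqref{normal} and \eqref{tangent},
\begin{equation}\label{error}
D\cF\,\cS f-f=-\langle Z_\alpha\times f\rangle\nn-\zeta(\cF_\alpha\times\nn)\nn
+\xi\cF_\alpha+\omega\cR\,\xi_\alpha Z_\alpha .
\end{equation}

We also need one bound with no loss in $T$ or $d$. Derivatives of $\zeta$ drop out of
$g$, because $(\cD\zeta)\nn\times\nn=0$. So Lemmas \ref{vel} and \ref{inverse} bound
$\dot\gamma,\dot\omega,\dot c$ in $L^2$ by $C\delta^{-3}|f|_{1/2,\mathsf F}$. Therefore
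\begin{equation}\label{rot}
|D\cR\,\cS f|\le C\delta^{-3}|f|_{1/2,\mathsf F}.
\end{equation}

\textbf{Step 2: Correcting the rotation numbers.}
Let $U_l=(\partial_{v_l}\XX_\delta(W,v),0,0)$ for $l=1,\dots,15$. Differentiate
\eqref{inv} in $v_l$, and use \eqref{adm} and Lemma \ref{vel}. In
$|\cdot|_{1/2,\mathsf F}$ we get
\[
D\cF\,U_l=-\delta\,\partial_W\tilde Z\,\partial_{v_l}\VV_\delta+O(\delta^{10})=O(\delta^4),
\]
because $\partial_v\VV_\delta=(0,O(\delta))$ and $\partial_B\tilde Z=O(\delta^2)$. By Lemma
\ref{formal}(i), the matrix with columns $D\cR\,U_l$ is $I+O(\delta)$. By \eqref{rot},
the same is true when $U_l$ is replaced by $\hat U_l=U_l-\cS D\cF\,U_l$. So there are
numbers $|\lambda_l|\le\Gamma\varepsilon$ for which
\[
\dot X=-\cS\cF+\sum_l\lambda_l\hat U_l\qquad\text{satisfies}\qquad D\cR\,\dot X=-\cR .
\]

By \eqref{flux}, the first term on the right of \eqref{error} vanishes for $f=\cF$.
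For $f=D\cF\,U_l$, differentiating \eqref{flux} gives
$\langle Z_\alpha\times f\rangle=-\langle\dot Z_\alpha\times\cF\rangle$, where $\dot Z$ is
induced by $U_l$. Thus in both cases each term of \eqref{error} contains a factor
$\cF$, $\cF_\alpha$ or $\cR$. It follows that
$\|\cF+D\cF\dot X\|_{\sigma-d}\le\Gamma\varepsilon^2$. Since $\cF$ and $\cR$ are holomorphic
on a fixed ball, we conclude that
\[
\|\dot X\|_{\sigma-d}\le\Gamma\varepsilon,\qquad
\|\cF(X+\dot X)\|_{\sigma-d}+|\cR(X+\dot X)|\le\Gamma\varepsilon^2 ,
\]
provided $\Gamma\varepsilon$ is small. Let $k_1$ be the exponent of $T$ in this $\Gamma$.

\textbf{Step 3: Iteration.}
Use the loss $d/(2n^2)$ in the $n$th step, so that $\Gamma_n=T^{k_1}e^{Cn^2/d}$. From
$\varepsilon_{n+1}\le\Gamma_n\varepsilon_n^2$ we obtain
$\varepsilon_{n+1}\le(T^{k_1}e^{6C/d}\varepsilon_1)^{2^n}$. Take $k_0=2k_1+11$ and a large
constant in the hypothesis. Then $\sum_n\Gamma_n\varepsilon_n\le T^{-10}\le\frac12\delta^{10}$.
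So all iterates are admissible, and they converge in $\|\cdot\|_{\sigma-d}$ to an exact
solution.
\end{proof}

We now fix $k_*=2k_0$. Then $C\delta^{k_*}=o(T_0^{-k_0})$ as $\delta\to0$, so Theorem
\ref{KAM} applies to every model.

\section{Entropy of $\cA_r$}\label{s5}

Put $T_j=2^jT_0$, $\sigma_j=1+1/(j+2)$ and $d_j=(\sigma_j-\sigma_{j+1})/3$. Define the
\emph{clock} of $X$ by
\[
\mathfrak t_X(t)=\|\Theta\|\int_0^t\frac{dt'}{\omega(t')} .
\]
By \eqref{units}, the time variable of \eqref{B} is
$\mathfrak t_X/(5\varrho\nu\lambda_1N^2)$.

\begin{Theorem}\label{many}
For each sufficiently small $\delta$ there is $h>0$ such that, for
$0\le\varrho\le\delta^{k_*}$ and $j\ge0$, there is a set $\cP_j$ of $T_j$-periodic pairs
$(X,W)$, with $X$ exact, that has the following properties.
\begin{enumerate}
\item[(i)] Each member has a word of $2^j$ models, and different members have
different words. On the $k$th interval of length $T_0$, the member is within
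$2\sum_{l\le j}T_l^{-10}$ of its $k$th model in the norm with index $\sigma_j$.
\item[(ii)] The clocks of any two members differ on $[0,T_j]$ by at most
$C\delta^{-1/2}+\sum_{l\le j}T_l^{-1}$.
\item[(iii)] $\#\cP_j\ge e^{hT_j}$.
\end{enumerate}
\end{Theorem}
\begin{proof}
We obtain $\cP_0$ by applying Theorem \ref{KAM} to each model, with $\sigma=2$ and
$d=\frac12$. Property (ii) holds because $X-X_*=O(\delta)$ and
$\delta T_0\le C\delta^{-1/2}$. Now suppose that $\cP_j$ is given. Write $T=T_j$,
$\sigma=\sigma_j$, $d=d_j$ and $\mathsf L=T^{1/200}$.

\textbf{Step 1: Selection.}
We divide $\cP_j$ into at most $\exp(T^{1/5})$ classes, so that any two members of a
class satisfy
\begin{equation}\label{close}
\|(X-X',W-W')\|_{\sigma-d,[-\mathsf L,\mathsf L]}+|\mathfrak t_X(T)-\mathfrak t_{X'}(T)|
\le e^{-\mathsf L}.
\end{equation}
The members are uniformly bounded in $\|\cdot\|_\sigma$. So the terms of
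$\|\cdot\|_{\sigma-d}$ of total order greater than $J=\lceil C\mathsf L/d\rceil$ are
automatically small enough. To control the other terms, record all derivatives of
order at most $3J$ on a grid of mesh $J^{-10}$ in $\T\times[-\mathsf L,\mathsf L]$, rounded
to precision $J^{-J}$. Record $\mathfrak t_X(T)$ to the same precision.

Derivatives of order at most $3J+1$ are bounded by $(CJ)^{9J+3}$. By Taylor's formula,
two members with the same record have all derivatives of order at most $J+10$ within
$CJ^{-J}$ of each other on $\T\times[-\mathsf L,\mathsf L]$. This gives \eqref{close}. A
record has at most $CJ^{23}$ entries, each with at most $J^{CJ}$ possible values. So
the logarithm of the number of records is at most
$J^{25}\le C(j+3)^{50}T^{1/8}\le T^{1/5}$, for all $j$, once $T_0$ is large. Keep a
largest class.

\textbf{Step 2: Gluing.}
Take an ordered pair $(X',W')$, $(X'',W'')$ from this class. Define a $2T$-periodic
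pair $(X,W)$ that equals the first on $[1,T-1]$ and the second on $[T+1,2T-1]$. On the
two remaining intervals interpolate between them with a fixed cutoff of Gevrey class
$2$. Use the profile of $X'$ throughout.

By \eqref{close}, in the norm with index $\sigma-d$, the new pair is within
$Ce^{-\mathsf L}$ of the first on $[-\mathsf L,T+\mathsf L]$, and of the second on
$[T-\mathsf L,2T+\mathsf L]$. So $\dist_{\sigma-d}(X,W)\le\frac12\delta^{10}$, and
\eqref{memory} gives
\[
\|\cF(X)\|_{\sigma-2d}+|\cR(X)|\le Cd^{-C}e^{-\mathsf L}\le(2T)^{-k_0}e^{-C/d}.
\]
The last inequality holds for all $j$ once $T_0$ is large, because
$1/d\le3(j+3)^2$ and $\mathsf L=(2^jT_0)^{1/200}$. Theorem \ref{KAM} replaces $X$ by an
exact solution within $T_{j+1}^{-10}$ in $\|\cdot\|_{\sigma_{j+1}}$. Give it the
concatenated word, and let $\cP_{j+1}$ be the set of all these pairs. Then (i) holds.

Up to an error $CT^{-9}$, the new clock equals $\mathfrak t_{X'}(t)$ on $[0,T]$ and
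$\mathfrak t_{X'}(T)+\mathfrak t_{X''}(t-T)$ on $[T,2T]$. With \eqref{close} this gives (ii).

\textbf{Step 3: Counting.}
We have $\log\#\cP_{j+1}\ge2(\log\#\cP_j-T_j^{1/5})$. Hence, for large $T_0$,
\[
\frac{\log\#\cP_j}{T_j}\ge\frac{\log\#\mathcal M}{T_0}-\sum_{l\ge0}T_l^{-4/5}
\ge\frac{T_0^{-2/3}}C-CT_0^{-4/5}=:h>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that the members of $\cP_j$ are separated. At $\pp_*$, the function
$\sum_iK_1(y-y_i^*)a_i^*\ee_{0,i}$ takes the value $v_i^*\ee_{0,i}$ at $y_i^*$, because
$M_1\ee_0=0$. So it has a nonzero Fourier coefficient, say at the frequency $l/\ell$.
Lemma \ref{formal}(i), \eqref{adm} and the bound $\psi-\psi^0=O(\varrho)$ show that every
member satisfies
\[
|\hat\psi(1,l/\ell;t)|=c_2\delta|A(t)|+O(\delta^2),
\]
with a fixed $c_2>0$. This quantity is unchanged by translations of $\mathbb M$.

Let $(X,W)\ne(X',W')$ be in $\cP_j$. By Theorem \ref{many}(i) and Lemma \ref{models},
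$|A|$ and $|A'|$ differ by at least $\epsilon_1/2$ at some $t\in[0,T_j]$. Choose $t'$ with
$\mathfrak t_{X'}(t')=\mathfrak t_X(t)$. By Theorem \ref{many}(ii),
$|t-t'|\le C\delta^{-1/2}$. Since $|\partial_tA'|\le C\delta$, the numbers $|A(t)|$ and
$|A'(t')|$ differ by at least $\epsilon_1/4$. The velocity units \eqref{units} of the two
solutions agree up to a factor $1+O(\delta)$.

Now fix $\delta$ small enough for all of the above, and put $\varrho_0=\delta^{k_*}$. Both
$\varrho_0$ and $h$ are absolute constants. Given $G>0$, let $N$ be the least element of
$\ell\mathbb N$ for which $\varrho=G/(50\pi N^3)\le\varrho_0$. Then
$N\le C\max\{1,G^{1/3}\}$. By \eqref{G}, the members of $\cP_j$ give complete
trajectories of \eqref{B} with $\|\theta\|_2=r$. We have shown that the modulus of one
Fourier coefficient of the velocity separates any two of them, by an amount
independent of $j$, before the time
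\begin{equation}\label{length}
CT_j/(\varrho\nu\lambda_1N^2).
\end{equation}

Let $\cK$ be the closure of the union of all these trajectories, for all $j$. They are
uniformly bounded in $H^2\times(BV\cap L^\infty)$, so $\cK$ is compact in
$\mathcal H\times L^2$. The weak and strong topologies agree on $\cK$, and weak continuity
gives $S(t)\cK=\cK$. By \eqref{energy}, $\|u\|_2\le r/(\nu\lambda_1)$ on $\cK$, and
$\|\theta\|_2=r$ there. Hence $\cK\subset H_r\subset\cA_r$. Finally, Theorem
\ref{many}(iii) and \eqref{length} give
\[
h_{\rm top}(\cK)\ge\frac hC\,\varrho\nu\lambda_1N^2
=\frac{h\,\nu\lambda_1G}{50\pi CN}\ge c_0\nu\lambda_1\min\{G,G^{2/3}\}.\qedhere
\]
\end{proof}

We end with the limits of the result and some questions.
\begin{itemize}
\item[-] The bound for large $G$ comes from repeating small cells, each with a small
Reynolds number. So the theorem proves deterministic chaos on $\cA$, but not the
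Batchelor--Kraichnan statistics discussed in \cite{BFL}.
\item[-] The set $\cK$ is selected with great care. We do not claim that it attracts an
open set of data.
\item[-] The sharp interfaces give finitely many rotation numbers to control. Does
$\cA$ have an invariant set of positive entropy with smooth temperatures?
\item[-] Is $h_{\rm top}(\cA_r)$ finite? After Lemma \ref{LiSun} and Theorem \ref{main},
this seems a natural form of the question in \cite{BFL} on the finite dimensionality
of $\cA_r$.
\end{itemize}

\end{document}
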